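\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,hyperref,enumerate}
\usepackage[margin=2.75cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\la{\langle}
\def\ra{\rangle}
\def\Z{{\mathbb Z}}
\def\bH{{\mathbf H}}
\def\bT{{\mathbf T}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\AGL}{AGL}

\begin{document}
\title[Finite groups with an integral Cayley graph of given valency]
{\rm On the order of finite groups with an integral Cayley graph of given valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a crystallographic restriction for integral graphs. It implies that, if a finite group $G$ has a connected integral Cayley graph of valency $k$, then $\sum_{p \mid o(g)}(p-1)<2k$ for every $g \in G$. We then lower the bound $|G| \leqslant 2(2k-1)!=k^{(2+o(1))k}$ of Ahmady, Bell and Mohar to $k^{(1+o(1))k}$ for soluble groups and to $k^{o(k)}$ for nilpotent groups. We also show that the exponent $2$ can be approached only by groups having an alternating composition factor of degree $k^{1-o(1)}$.
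\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group and let $X$ be an inverse-closed subset of $G \setminus \{1\}$. In the {\em Cayley graph} $\Cay(G,X)$, each $g \in G$ is joined to the elements $xg$ with $x \in X$. This graph has valency $|X|$, and it is connected exactly when $X$ generates $G$. We call a graph {\em integral} if the spectrum of its adjacency matrix consists of integers. Harary and Schwenk~\cite{HS} asked which graphs are integral, and Abdollahi and Vatandoost~\cite{AV} asked the same question for Cayley graphs.

Much is known about the groups for which {\em every} Cayley graph of valency at most $k$ is integral. They were found in \cite{AJ,ABM} when the valency is unrestricted, and in \cite{EK} for each $k \ne 3$. The case $k=3$ was treated by Ma and Wang~\cite{MW} and by Feng and Kov\'acs~\cite{FK}. The starting point of this work is that, for $k \geqslant 2$, the elements of such a group have order $1,2,3,4$ or $6$.

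Much less is known about the groups having {\em some} connected integral Cayley graph of valency $k$. There are $7$ such graphs for $k=3$ (see \cite{AV}) and $32$ for $k=4$ (see \cite{MiW}), and by a theorem of Cvetkovi\'c~\cite{Cv} there are finitely many for each $k$. If the group is cyclic, then its order is at most $\exp(k^{1/2+o(1)})$ (see \cite{SSS}). For general groups, the best restriction we know of is due to Ahmady, Bell and Mohar.

\begin{thm}\label{ABM}
{\rm (\cite[Section~4]{ABM}).}
If $G$ has a connected integral Cayley graph of valency $k \geqslant 1$, then $|G|$ divides $2(2k-1)!$.
\end{thm}

Thus $|G| \leqslant k^{(2+o(1))k}$. The largest examples known to us are the {\em star graphs}
$$
\Cay\big(S_{k+1},\{(1\,i): 2 \leqslant i \leqslant k+1\}\big),
$$
which are integral (see \cite{CF}) and have $(k+1)!=k^{(1+o(1))k}$ vertices.

Theorem~\ref{ABM} treats the primes one at a time. Our first result shows that they compete with each other. A group of automorphisms of a graph is {\em semiregular} if its vertex stabilizers are trivial, and an automorphism $g$ is semiregular if $\la g \ra$ is. The letter $p$ always denotes a prime.

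\begin{thm}\label{crystal}
Let $\Gamma$ be a connected integral graph with largest eigenvalue $\rho$ and least eigenvalue $\theta$. Let $g \ne 1$ be a semiregular automorphism of $\Gamma$, and let $\delta(g)$ be the least distance between a vertex and its image under $g$. Then
\begin{equation}\label{eq:crystal}
\delta(g)+\sum_{p \mid o(g)}(p-1) \leqslant \rho-\theta .
\end{equation}
In particular, if $G$ has a connected integral Cayley graph of valency $k \geqslant 1$, then
$$
\sum_{p \mid o(g)}(p-1)<2k \quad \text{for every } g \in G .
$$
\end{thm}

The classical crystallographic restriction bounds the order of a periodic integer matrix in terms of its size by a sum of the same kind. Here the size is replaced by the length of the spectrum.

We need some notation for the main theorem. The set of primes dividing $|G|$ is $\pi(G)$. The {\em rank} of a simple group of Lie type is the rank of the underlying algebraic group, the smallest value being taken if there is a choice. Define
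\begin{itemize}
\item $a(G)$ to be the largest degree of a non-abelian alternating composition factor of $G$, or $0$ if there is none;
\item $r(G)$ to be the largest rank of a composition factor of $G$ of Lie type, or $1$ if there is none.
\end{itemize}

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $\Gamma$ be a connected integral graph which is regular of valency $k \geqslant 2$, and let $G$ be a semiregular group of automorphisms of $\Gamma$. (For instance, $\Gamma$ may be a Cayley graph of $G$.) Put
$$
M=\max\Big\{ a(G),\ \sqrt{r(G)\,k \log k}\, \Big\}.
$$
Then the following hold:
\begin{enumerate}[{\rm (a)}]
\setlength{\itemsep}{0.3\baselineskip}
\item $|\pi(G)| \leqslant CM/\log k$.
\item $|G| \leqslant (CM)^{2k}$.
\item If $G$ is nilpotent and $\Gamma$ is a Cayley graph of $G$, then $|G| \leqslant (C\log k)^{2k}$.
\end{enumerate}
\end{thm}

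\begin{cor}\label{cor}
There is an absolute constant $C$ such that the following hold whenever $G$ has a connected integral Cayley graph of valency $k \geqslant 2$.
\begin{enumerate}[{\rm (i)}]
\setlength{\itemsep}{0.3\baselineskip}
\item Every soluble subgroup of $G$ has order at most $(Ck\log k)^k$, and this order has at most $C\sqrt{k/\log k}$ prime divisors.
\item $|G| \leqslant \big(C\max\{a(G)^2,\ k^{3/2}\log k\}\big)^k$.
\item If $|G|$ is not divisible by the $(e+1)$-th power of any prime, then $|G| \leqslant \exp(C_e\sqrt{k\log k})$, where $C_e$ depends only on $e$.
\end{enumerate}
\end{cor}

\begin{rem}\label{r:meaning}
For soluble groups, part (i) replaces the bound in Theorem~\ref{ABM} by essentially its square root. Part (ii) shows that, if $\varepsilon<1/2$ is fixed, $k$ is large and $|G| \geqslant k^{(2-\varepsilon)k}$, then $G$ has an alternating composition factor of degree at least $C^{-1/2}k^{1-\varepsilon/2}$. The classification of the finite simple groups is used only for insoluble groups.
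\end{rem}

\begin{rem}\label{r:limits}
Equality is attained in \eqref{eq:crystal} for every square-free value of $o(g)$. Theorem~\ref{main}(a) for bounded $r(G)$ and Corollary~\ref{cor}(iii) are best possible apart from the constants. On the other hand, we do not determine the largest order of a connected integral Cayley graph of valency $k$. Our bounds do not lower the exponent $2$ for the symmetric groups, and we have no reason to believe that the bound on the order of soluble groups is sharp.
\end{rem}

\begin{rem}\label{r:credit}
Studying an automorphism through its traces on the eigenspaces is a method of G.~Higman (see \cite[Section~3.7]{Ca}). We collect these traces in one polynomial and show that it has a cyclotomic factor for each prime dividing $o(g)$. For the star graph, factors of this kind can be seen in a formula of Goulden and Jackson~\cite{GJ}.
\end{rem}

The results quoted from the literature are listed in Section~\ref{sec:known}. Five lemmas are proved in Section~\ref{sec:lemmas}, and the results above are deduced from them in Section~\ref{sec:proof}. The examples behind Remark~\ref{r:limits} are given in Section~\ref{sec:5}.

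\section{Preliminaries}\label{sec:known}

Graphs are finite, and so are all groups other than the algebraic groups in Proposition~\ref{Lie}. We write $\Phi_d$ for the $d$-th cyclotomic polynomial, $\Z_n$ for the cyclic group of order $n$ and $\mathcal{O}_p$ for the ring of $p$-adic integers. Logarithms are natural. The constants implied by the $O$-notation are absolute.

We use the following estimates of Chebyshev and Mertens, valid for $y \geqslant 2$:
\begin{equation}\label{eq:primes}
\sum_{p \leqslant y}1 \asymp \frac{y}{\log y}, \qquad
\sum_{p \leqslant y}\log p \asymp y, \qquad
\sum_{p \leqslant y}\frac{\log p}{p-1}=\log y+O(1).
\end{equation}
By Legendre's formula, the exponent of $p$ in $m!$ is at most $m/(p-1)$.

The first proposition is a basic fact of modular representation theory.

\begin{prop}\label{projective}
{\rm (cf.\ \cite[Section~16.2, Theorem~36]{Se})}
Let $H$ be a group and let $P$ be a finitely generated projective $\mathcal{O}_pH$-module. Then every element of $H$ of order divisible by $p$ has trace $0$ on $P$.
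\end{prop}

Keller~\cite{Ke} proved that a soluble group has an element whose order involves a fixed proportion of the primes dividing the order of the group. We quote a version with an explicit constant.

\begin{prop}\label{Keller}
{\rm (\cite{BKT})}
Every soluble group $H$ has an element whose order is divisible by at least $|\pi(H)|/5$ distinct primes.
\end{prop}

\begin{prop}\label{Wielandt}
{\rm (\cite{Wi})}
If a group has a nilpotent Hall $\sigma$-subgroup for a set of primes $\sigma$, then all of its Hall $\sigma$-subgroups are conjugate.
\end{prop}

We count the Tits group among the sporadic groups. No prime greater than $71$ divides the order of a sporadic group. A simple group of Lie type of rank $r$ and characteristic $\ell$ has the form $\bH^F/Z(\bH^F)$, where $\bH$ is a simply connected simple algebraic group of rank $r$ in characteristic $\ell$ and $F$ is a Steinberg endomorphism. The order of $Z(\bH^F)$ is prime to $\ell$.

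\begin{prop}\label{Lie}
Let $\bH$, $F$, $r$ and $\ell$ be as above, and let $W$ be the Weyl group of $\bH$.
\begin{enumerate}[{\rm (i)}]
\item {\rm (\cite[Proposition~25.1]{MT} and \cite[II.5.19]{SS})}
The $F$-stable maximal tori of $\bH$ form at most $|W|$ classes under conjugation by $\bH^F$. For $p \ne \ell$, each Sylow $p$-subgroup of $\bH^F$ normalizes one of these tori.
\item {\rm (\cite{BrM}; see \cite[Table~24.1 and Theorem~25.11]{MT})}
If $r>8$, then there are a power $q$ of $\ell$ and integers $N \geqslant r(r+1)/2$ and $m(d) \geqslant 0$ such that
$$
|\bH^F|=q^N\prod_{d=1}^{2r+2}\Phi_d(q)^{m(d)},
$$
and $\bH^F$ has an abelian subgroup of order $\Phi_d(q)^{m(d)}$ for each $d$.
\end{enumerate}
\end{prop}

\section{Preparatory lemmas}\label{sec:lemmas}

We need a form of Theorem~\ref{ABM} that allows multiple edges. The argument is due to Hoffman~\cite{Ho}.

\begin{lem}\label{L:Hoffman}
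Let $B$ be an irreducible symmetric $n \times n$ matrix with non-negative integer entries, all of whose row sums are equal to $w \geqslant 1$. If the eigenvalues of $B$ are integers, then $n$ divides $(2w)!$.
\end{lem}

\begin{proof}
By the Perron--Frobenius theorem, the eigenvalue $w$ is simple and the others lie in $\{-w,\ldots,w-1\}$. Let $h(x)=\prod_{i=-w}^{w-1}(x-i)$. Then $h(B)$ is $h(w)$ times the orthogonal projection onto the constant vectors. So each entry of the integer matrix $h(B)$ equals $h(w)/n=(2w)!/n$.
\end{proof}

Let $\Gamma$ be a connected integral graph with vertex set $V$, adjacency matrix $A$ and largest eigenvalue $\rho$. For an eigenvalue $\lambda$, let $E_\lambda$ be the orthogonal projection onto its eigenspace. By Lagrange interpolation, $E_\lambda$ is a polynomial in $A$ with rational coefficients. For an automorphism $g$ of $\Gamma$ with permutation matrix $P_g$, define
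$$
f_g(z)=\sum_{\lambda}\tr(P_gE_\lambda)\,z^{\rho-\lambda} \in \mathbb{Q}[z],
$$
where $\lambda$ runs over the distinct eigenvalues of $A$. The next lemma is the key to the paper.

\begin{lem}\label{L:key}
Let $g \ne 1$ be a semiregular automorphism of $\Gamma$. Then the following hold:
\begin{enumerate}[{\rm (i)}]
\item $f_g(0)=1$.
\item $(z-1)^{\delta(g)}$ divides $f_g(z)$.
\item $z^p-1$ divides $f_g(z)$ for every prime $p$ dividing $o(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i): As $\Gamma$ is connected, the eigenspace of $\rho$ is spanned by a vector with positive entries. The matrix $P_g$ preserves this eigenspace and the sum of the entries of any vector, so it fixes that vector. Hence $f_g(0)=\tr(P_gE_\rho)=1$.
\medskip

(ii): Let $0 \leqslant j<\delta(g)$. For each vertex $v$, no walk of length at most $j$ joins $v$ to $v^g$, so the $(v,v^g)$-entry of the symmetric matrix $(\rho I-A)^j$ is $0$. Therefore
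$$
\Big(z\frac{d}{dz}\Big)^{j}f_g(z)\Big|_{z=1}
=\sum_\lambda(\rho-\lambda)^j\tr(P_gE_\lambda)
=\tr\big(P_g(\rho I-A)^j\big)=0 .
$$
This shows that $1$ is a root of $f_g$ of multiplicity at least $\delta(g)$.
\medskip

(iii): Fix an integer $b$, and let
$$
E=\sum_{\lambda \equiv b \ (\mathrm{mod}\ p)}E_\lambda .
$$
The coefficients of the remainder of $f_g(z)$ modulo $z^p-1$ are the numbers $\tr(P_gE)$ obtained as $b$ runs over the residues modulo $p$. So we have to prove that $\tr(P_gE)=0$.

Let $h_1(x)$ be the product of the factors $x-\lambda$ over the distinct eigenvalues $\lambda \equiv b \pmod p$, and let $h_2(x)$ be the product over the remaining distinct eigenvalues. These monic polynomials are coprime modulo $p$, hence there are $u_1,u_2 \in \mathcal{O}_p[x]$ with $u_1h_1+u_2h_2=1$. The polynomial $u_2h_2$ takes the value $1$ at the roots of $h_1$ and the value $0$ at the roots of $h_2$. Thus $E=u_2(A)h_2(A)$, and the entries of $E$ lie in $\mathcal{O}_p$.

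Since $g$ is semiregular, $\mathcal{O}_p^V$ is a free $\mathcal{O}_p\la g \ra$-module. The matrix $E$ commutes with $P_g$, so it is an idempotent endomorphism of this module. Its image is a direct summand, and is therefore projective. The trace of $P_g$ on the image is $\tr(P_gE)$, and this is $0$ by Proposition~\ref{projective}.
\end{proof}

To use Theorem~\ref{crystal}, we must find elements whose orders have many large prime divisors. The next two lemmas reduce this task to soluble groups, where Proposition~\ref{Keller} applies. We say that a set of primes $\sigma$ is {\em good} for a group $T$ if $T$ has a nilpotent Hall $\sigma$-subgroup. A set that is good for $T$ is good for all quotients and all direct powers of $T$.

\begin{lem}\label{L:cover}
There is an absolute constant $c \geqslant 1$ with the following property. If $T$ is a simple group of Lie type of rank $r$, then the primes in $\pi(T)$ exceeding $\max\{7,2r+2\}$ are covered by at most $cr$ sets that are good for $T$.
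\end{lem}

\begin{proof}
We use the notation of Proposition~\ref{Lie}. It is enough to find sets that are good for $\bH^F$. The set $\{\ell\}$ is good by Sylow's theorem, so we need only cover the primes $p \ne \ell$.
\medskip

\noindent{\bf Case~1.} $r \leqslant 8$.\
Here $|W|$ is bounded and has no prime divisor greater than $7$. Let $p>7$, $p \ne \ell$. By Proposition~\ref{Lie}(i), a Sylow $p$-subgroup of $\bH^F$ normalizes an $F$-stable maximal torus $\bT$. As $N_{\bH}(\bT)/\bT \cong W$, it lies in the abelian group $\bT^F$. For a given $\bT$, the primes $p$ such that $\bT^F$ contains a Sylow $p$-subgroup of $\bH^F$ form a good set, which depends only on the class of $\bT$. Hence $|W|+1$ sets suffice.
\medskip

\noindent{\bf Case~2.} $r>8$.\
For $1 \leqslant e \leqslant 2r+2$, let $\sigma_e$ be the set of primes $p>2r+2$, $p \ne \ell$, such that $q$ has multiplicative order $e$ modulo $p$. Recall that, if $q$ has order $e$ modulo $p$ and $p$ divides $\Phi_d(q)$, then $d=ep^j$ for some $j \geqslant 0$. When $d \leqslant 2r+2<p$, this forces $d=e$. By Proposition~\ref{Lie}(ii), the sets $\sigma_e$ therefore cover the required primes. For the same reason, the abelian subgroup of order $\Phi_e(q)^{m(e)}$ has index prime to every member of $\sigma_e$, so $\sigma_e$ is good. Hence $2r+3$ sets suffice.
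\end{proof}

\begin{lem}\label{L:soluble}
Let $1=N_0<N_1<\cdots<N_t=G$ be a chief series of $G$. For each $i$, let $\sigma_i \subseteq \pi(N_i/N_{i-1})$ be good for $N_i/N_{i-1}$. Then $G$ has a soluble subgroup $U$ with $\sigma_1 \cup \cdots \cup \sigma_t \subseteq \pi(U)$.
\end{lem}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Write $N=N_1$. By induction, $G/N$ has a soluble subgroup $K/N$ whose order is divisible by every prime in $\sigma_2 \cup \cdots \cup \sigma_t$. Let $P$ be a nilpotent Hall $\sigma_1$-subgroup of $N$. Proposition~\ref{Wielandt} and the Frattini argument give $K=N\,N_K(P)$.

Choose $L \leqslant N_K(P)$ minimal subject to $K=NL$. If a maximal subgroup $L_1$ of $L$ did not contain $L \cap N$, then we would have $L=(L \cap N)L_1$ and $K=NL_1$, contrary to minimality. So $L \cap N$ lies in the Frattini subgroup of $L$ and is nilpotent. As $L/(L \cap N) \cong K/N$, the group $L$ is soluble. It normalizes $P$, hence $U=PL$ is a soluble subgroup. Both $|P|$ and $|K/N|$ divide $|U|$, as required.
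\end{proof}

For nilpotent groups, the elements of the connection set obey a much stronger restriction than Theorem~\ref{crystal}. The first half of the following proof is a familiar Galois argument (cf.\ \cite{AP,BM}).

\begin{lem}\label{L:nilpotent}
Let $G$ be nilpotent and let $\Cay(G,X)$ be integral. Then
$$
\prod_{p \mid o(x)}(p-1) \leqslant |X| \quad \text{for every } x \in X .
$$
\end{lem}

\begin{proof}
Let $R$ be an irreducible complex representation of $G$ with character $\chi$. The eigenvalues of $\sum_{y \in X}R(y)$ are eigenvalues of $\Cay(G,X)$, so $\sum_{y \in X}\chi(y)$ is an integer. Applying a Galois automorphism, we obtain
$$
\sum_{y \in X}\chi(y^t)=\sum_{y \in X}\chi(y)
$$
for every integer $t$ prime to $|G|$. By linearity, this identity holds for every class function. Taking the indicator function of the class of $x^t$, we see that $x^t$ is conjugate to an element of $X$.

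Suppose that $x^s$ and $x^t$ are conjugate, where $s$ and $t$ are prime to $|G|$. Let $p$ divide $o(x)$, and let $u$ be a power of $x$ of order $p$. Then $u^s$ and $u^t$ are conjugate. As $G$ is nilpotent, they are conjugate under a $p$-element. This element normalizes the group $\la u \ra$ of order $p$, and hence centralizes it. Thus $s \equiv t \pmod p$.

By the Chinese remainder theorem, the elements $x^t$ therefore lie in at least $\prod_{p \mid o(x)}(p-1)$ different conjugacy classes. Each of these classes meets $X$, and the lemma follows.
\end{proof}

\section{Proofs of Theorems~\ref{crystal} and \ref{main}}\label{sec:proof}

\subsection{The crystallographic restriction}
By Lemma~\ref{L:key}(i), $f_g$ is a non-zero polynomial, and its degree is at most $\rho-\theta$. The polynomials $z-1$ and $\Phi_p(z)$, where $p \mid o(g)$, are pairwise coprime. By Lemma~\ref{L:key}(ii) and (iii), $f_g(z)$ is therefore divisible by
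$$
(z-1)^{\delta(g)}\prod_{p \mid o(g)}\Phi_p(z).
$$
Comparing degrees gives \eqref{eq:crystal}.

If $\Gamma$ is regular of valency $k$, then $\rho-\theta \leqslant 2k$. Also, $\delta(g) \geqslant 1$, and a group acts semiregularly on each of its Cayley graphs by right multiplication. This gives the last assertion and completes the proof of Theorem~\ref{crystal}.

\subsection{Arbitrary groups}
Let $\Gamma$, $G$ and $M$ be as in Theorem~\ref{main}, and write $r=r(G)$. Since $|G|$ divides the number of vertices, it divides $(2k)!$ by Lemma~\ref{L:Hoffman}. So every prime in $\pi(G)$ is at most $2k$, and
\begin{equation}\label{eq:order}
\log|G| \leqslant 2k\sum_{p \in \pi(G)}\frac{\log p}{p-1}.
\end{equation}
If $r>8$, then Proposition~\ref{Lie}(ii) shows that some prime has exponent at least $r(r+1)/2$ in $|G|$. This exponent is at most $2k$, whence
\begin{equation}\label{eq:rank}
r \leqslant \max\{8,\ 2\sqrt{k}\}.
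\end{equation}
Let $y$ be the least integer with $y \geqslant \max\{M,\,2r+2,\,71\}$. Then $y \geqslant \sqrt{k}$, and \eqref{eq:rank} gives $y=O(M)$. Put
$$
\Pi=\{p \in \pi(G): p>y\}.
$$
We claim that, with $c$ as in Lemma~\ref{L:cover},
\begin{equation}\label{eq:Pi}
|\Pi| \leqslant \frac{10\,c\,r\,k}{y} \leqslant \frac{10\,c\,M}{\log k}.
\end{equation}
The second inequality holds because $rk\log k \leqslant M^2$ and $M \leqslant y$. For the first one we may assume that $\Pi$ is not empty.

Fix a chief series of $G$, and let $Q$ be one of its factors such that $\Pi \cap \pi(Q)$ is not empty. As $y \geqslant \max\{a(G),71\}$, the classification of the finite simple groups shows that $Q$ is either an elementary abelian group or a direct power of a simple group of Lie type of rank at most $r$. In both cases $\Pi \cap \pi(Q)$ is covered by at most $cr$ subsets of $\pi(Q)$ that are good for $Q$. This is clear in the first case, and follows from Lemma~\ref{L:cover} in the second.

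For each such $Q$, pick one of these subsets uniformly at random, and pick the empty set for the other chief factors. Every prime in $\Pi$ lies in a picked set with probability at least $1/(cr)$. So for some outcome the picked sets contain at least $|\Pi|/(cr)$ members of $\Pi$. By Lemma~\ref{L:soluble}, there is a soluble subgroup $U \leqslant G$ with
$$
|\Pi \cap \pi(U)| \geqslant \frac{|\Pi|}{cr}.
$$
Apply Proposition~\ref{Keller} to a Hall $\Pi$-subgroup of $U$. We obtain $g \in G$ such that $o(g)$ is divisible by at least $|\Pi|/(5cr)$ primes $p$, each of them satisfying $p-1 \geqslant y$. Now Theorem~\ref{crystal} gives $y|\Pi|/(5cr) \leqslant 2k$, which proves \eqref{eq:Pi}.

Using \eqref{eq:primes} and \eqref{eq:Pi}, we find
$$
|\pi(G)| \leqslant |\Pi|+O\Big(\frac{y}{\log y}\Big)=O\Big(\frac{M}{\log k}\Big).
$$
This is part (a). Splitting the sum in \eqref{eq:order} at $y$, we also find
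$$
\frac{\log|G|}{2k} \leqslant \sum_{p \leqslant y}\frac{\log p}{p-1}+|\Pi|\,\frac{\log 2k}{y}
\leqslant \log y+O(1) \leqslant \log M+O(1).
$$
This is part (b).

\subsection{Nilpotent groups}
Now let $G$ be nilpotent and let $\Gamma=\Cay(G,X)$. For $p \in \pi(G)$, let $G_p$ be the Sylow $p$-subgroup, let $x \mapsto x_p$ be the projection of $G$ onto $G_p$, and let $w_p$ be the number of elements of $X$ of order divisible by $p$. As $X$ generates $G$, we have $w_p \geqslant 1$.

The functions on $G$ that factor through $G_p$ form a subspace invariant under the adjacency matrix. On this subspace the adjacency matrix acts as $(k-w_p)I+B$, where $B$ is the sum of the matrices of left multiplication by $x_p$ on $G_p$, taken over the $x \in X$ with $x_p \ne 1$. The matrix $B$ satisfies the hypotheses of Lemma~\ref{L:Hoffman} with $w=w_p$. So $|G_p|$ divides $(2w_p)!$, and
\begin{equation}\label{eq:nil}
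\log|G| \leqslant \sum_{p \in \pi(G)}\frac{2w_p\log p}{p-1}
=2\sum_{x \in X}\ \sum_{p \mid o(x)}\frac{\log p}{p-1}.
\end{equation}
Fix $x \in X$. Since $p \leqslant (p-1)^2$ for odd $p$, Lemma~\ref{L:nilpotent} gives $\sum_{p \mid o(x)}\log p \leqslant s$, where $s=\log(2k^2)$. By \eqref{eq:primes},
$$
\sum_{p \mid o(x)}\frac{\log p}{p-1} \leqslant \sum_{p \leqslant s+1}\frac{\log p}{p-1}+\frac{1}{s}\sum_{p \mid o(x)}\log p
\leqslant \log\log k+O(1).
$$
Substituting this in \eqref{eq:nil} yields part (c), and Theorem~\ref{main} is proved.

\subsection{The corollary}
A soluble subgroup $U$ of $G$ acts semiregularly on the Cayley graph, and it has $a(U)=0$ and $r(U)=1$. So (i) follows from Theorem~\ref{main}(a) and (b). Part (ii) follows from Theorem~\ref{main}(b) and \eqref{eq:rank}.

Assume the hypothesis of (iii). The order of $A_m$ is divisible by $2^{\lfloor m/2 \rfloor-1}$, so $a(G) \leqslant 2e+3$. By Proposition~\ref{Lie}(ii), $r(G) \leqslant \max\{8,\sqrt{2e}\}$. Theorem~\ref{main}(a) now bounds $|\pi(G)|$ by $\sqrt{k/\log k}$ times a constant depending on $e$. As $|G| \leqslant (2k)^{e|\pi(G)|}$, part (iii) follows.

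\section{On the sharpness of the bounds}\label{sec:5}

The eigenvalues of a Cartesian product are the sums of eigenvalues of its factors, so a Cartesian product of integral graphs is integral. In particular, multiplying by copies of $K_2$ raises the valency of an integral Cayley graph to any larger value, without changing $a(G)$ or $r(G)$.

\begin{prop}\label{P:complete}
For every square-free $n>1$, the group $\Z_n$ has a connected integral Cayley graph of valency $\sum_{p \mid n}(p-1)$ on which a generator of $\Z_n$ gives equality in \eqref{eq:crystal}.
\end{prop}

\begin{proof}
Take the Cartesian product of the complete graphs $K_p$, where $p \mid n$. The eigenvalues of $K_p$ are $p-1$ and $-1$, so $\rho-\theta=\sum_{p \mid n}p$. A generator $g$ changes every coordinate of every vertex. Hence $\delta(g)$ is the number of primes dividing $n$, and equality holds.
\end{proof}

Let $n$ be the product of the primes up to $\eta\sqrt{k\log k}$, where $\eta>0$ is a small constant and $k$ is large. By \eqref{eq:primes}, the valency in Proposition~\ref{P:complete} is then at most $k$, while $|\pi(\Z_n)| \asymp \sqrt{k/\log k}$ and $\log n \asymp \sqrt{k\log k}$. This shows that Corollary~\ref{cor}(iii) is sharp up to the constant, and that so is Theorem~\ref{main}(a) for soluble groups. For $\sqrt{k\log k} \leqslant m \leqslant k+1$, the star graph of $S_m$ has valency at most $k$, and we have $M=m$ and $|\pi(S_m)| \asymp m/\log k$. So the dependence on $a(G)$ in Theorem~\ref{main}(a) is also sharp.

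The next examples concern the step from $\rho-\theta$ to $2k$.

\begin{prop}\label{P:odd}
Let $p_1,\ldots,p_t$ be odd primes, not necessarily distinct. Then $\Z_{p_1} \times \cdots \times \Z_{p_t}$ acts semiregularly on a connected vertex-transitive integral graph of valency $k=\frac12\sum_{i=1}^t(p_i+1)$.
\end{prop}

\begin{proof}
For an odd prime $p$, consider the Kneser graph whose vertices are the subsets of $\Z_p$ of size $(p-1)/2$, with disjoint subsets adjacent. It is connected and vertex-transitive, has valency $(p+1)/2$, and is integral (see \cite[Theorem~9.4.3]{GR}). The group $\Z_p$ acts on it semiregularly by translation. Now take the Cartesian product of these graphs for $p=p_1,\ldots,p_t$.
\end{proof}

If the primes are distinct, we obtain a semiregular automorphism $g$ with $\sum_{p \mid o(g)}(p-1)=2k-2t=2k-O(\sqrt{k})$. If they are all equal to $p$, we obtain a semiregular group of order $p^{2k/(p+1)}$. Thus, for semiregular groups and each large prime taken alone, Lemma~\ref{L:Hoffman} is nearly sharp. The gain in Theorem~\ref{main}(b) comes entirely from the interaction between different primes.

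\begin{rem}
The proof of Theorem~\ref{main}(c) rests on the fact that a prime divisor of $|G|$ must divide the orders of many elements of $X$. This fails for soluble groups. Let $p$ be odd, let $G=\AGL(1,p)$, and let $X$ consist of the map $u \mapsto 1-u$ and the maps $u \mapsto tu$ with $t \ne 0,1$. No element of $X$ has order divisible by $p$. However, $\Cay(G,X)$ is the line graph of the subdivision of $K_p$, which is connected and has its eigenvalues in $\{p-1,\,p-2,\,0,\,-1,\,-2\}$.
\end{rem}

Two questions are left open. Is there a constant $C$ such that every soluble group with a connected integral Cayley graph of valency $k$ has order at most $C^k$? And is $(k+1)!$ the largest order of a connected integral Cayley graph of valency $k$? By Remark~\ref{r:meaning}, to lower the exponent $2$ for all groups it only remains to treat those with a large alternating composition factor.

\end{document}
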